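\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{{\rm lo}}
\newcommand{\md}{{\rm mid}}
\newcommand{\hi}{{\rm hi}}

\begin{document}

\title{Optimal sampling of the nonclassicality of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many homodyne data are needed to verify the nonclassicality of an unknown state of light.
The state has a fixed number of modes, essentially occupies the lowest $d$ Fock states, and has trace distance at least $\eps$ from all mixtures of coherent states.
With continuously sampled phases, of order $d^{9/4}/\eps^2$ data are necessary and sufficient.
Locking the local oscillator at randomly drawn phases lowers this to $d^{7/4}/\eps^2$, up to logarithms, without any phase interpolation.
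No adaptive sequence of single-copy Gaussian measurements improves on the latter scaling.
Both schemes combine a regularized $P$~function, whose filter is adapted to the data, with a pair sampling of the characteristic function.
For a family of weakly squeezed mixed states they require nearly $\eps^{-2}$ data, whereas the established analytic filter requires a number exponential in a power of $1/\eps$.
\end{abstract}
\maketitle

\section{Introduction}
Whether a light field admits a classical description is a basic question of quantum optics.
The standard answer rests on the Glauber-Sudarshan representation~\cite{glauber,sudarshan} of an $n$-mode state,
\begin{equation}
\rho=\int d^{2n}\alpha\,P(\alpha)\,|\alpha\rangle\langle\alpha| .
\end{equation}
The state is classical if $P$ is a probability distribution.
Since $P$ is often too singular to be measured, nonclassicality filters were introduced, which smooth it without creating negativities~\cite{kiesel10,agudelo13}.
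The resulting quasiprobability of squeezed light was first sampled by balanced homodyne detection (BHD) at preassigned phases, which required an interpolation~\cite{kiesel11}.
Agudelo \textit{et al.}~\cite{agudelo15} removed this source of error by a continuous phase measurement (CPM).
Their method reveals every nonclassical state in the limit of infinitely many data, but it gives no bound on the amount of data needed.

Filter shapes have been compared for particular states~\cite{kuehn14,kuehn21}, and the technique has been applied to two-mode fields~\cite{koehnke21}.
Witnesses have also been optimized by convex methods, both for the Wigner function~\cite{mari11} and for the $P$~function~\cite{kovtoniuk24,ohst25,zonda26}.
Guarantees that hold uniformly over states are known from tomography~\cite{gandhari24,becker24,mele26}.
For example, of order $d^{13/3}\ln d/\eps^2$ homodyne data suffice to reconstruct $d$ Fock levels of one mode to accuracy $\eps$~\cite{gandhari24}.
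This route is limited, because any single-copy tomography in trace distance needs of order $d^3/\eps^2$ copies~\cite{chen23}.

Testing against one known state is cheaper.
For BHD it was studied in Hilbert-Schmidt distance in Ref.~\cite{meziani08}.
In dimension $d$, with arbitrary single-copy measurements, it costs of order $d^2/\eps^2$ copies for fixed settings~\cite{liu24} and $d^{3/2}/\eps^2$ for randomized ones~\cite{bubeck20,chen22}.
These results do not settle our problem, in which all classical states must be excluded and only quadratures are measured.
To our knowledge, its sample complexity has remained open.

In this paper we solve it, up to constants for CPM and up to logarithms for Gaussian measurements in general.
The exponents of $d$ are $9/4$ and $7/4$, both below the limit for tomography.
In particular, CPM is not the best use of a homodyne detector, however the data are processed.
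The gain of $\sqrt d$ from random phase locks is an optical counterpart of the gain from shared randomness found in Ref.~\cite{liu24}.

We proceed as follows.
Section~\ref{Sec:Problem} states the results and shows the cost of a fixed filter shape.
The sampling formulas are derived in Sec.~\ref{Sec:Sampling} and applied to continuous and locked phases in Sec.~\ref{Sec:Phases}.
Their optimality is proven in Sec.~\ref{Sec:Lower}, and we conclude in Sec.~\ref{Sec:Conclusion}.

\section{Nonclassicality from finite samples}
\label{Sec:Problem}
The number of modes $n$ is fixed throughout.
The letters $c$ and $C$ denote positive constants which depend only on $n$ and may change from line to line.
The trace, Hilbert-Schmidt, and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|$.

\subsection{Characteristic functions}
BHD at phases $\varphi=(\varphi_1,\dots,\varphi_n)$ measures the quadratures $\hat x_k(\varphi_k)=\hat a_ke^{i\varphi_k}+\hat a_k^\dagger e^{-i\varphi_k}$.
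In a CPM, $\varphi$ is drawn for each copy independently and uniformly from $[0,2\pi)^n$.
We denote this average by $\E_\varphi$.

For an operator $A$, let $\chi_A(\beta)=\tr[A\hat D(\beta)]$, where $\hat D$ is the displacement operator.
We write $\chi_A(b,\varphi)$ for its value at $\beta_k=ib_ke^{-i\varphi_k}$, $b\in\mathbb R^n$.
Thus $\chi_\rho(b,\varphi)$ is the mean of $e^{ib\cdot x}$ at the phases $\varphi$.
With $J(b)=\prod_k|b_k|$, the Plancherel formula reads
\begin{equation}\label{Eq:Planch}
\tr A^\dagger B=\int\frac{d^{2n}\beta}{\pi^n}\chi_A^*\chi_B=\E_\varphi\!\int d^nb\,J\chi_A^*\chi_B .
\end{equation}
The Fourier transform of $P$ is $\Phi=e^{|\beta|^2/2}\chi_\rho$.
Hence every classical state $\sigma$ obeys~\cite{vogel00}
\begin{equation}\label{Eq:Vogel}
|\chi_\sigma(\beta)|\le e^{-|\beta|^2/2}.
\end{equation}

A regularized $P$~function, $P_\Omega$, results from multiplying $\Phi$ by a filter $\Omega_w$ of width $w$ whose Fourier transform is nonnegative.
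It is the CPM average of a pattern function $f_\Omega$.
For $N$ data, a negativity has the significance $S=-P_\Omega\sqrt{N/\operatorname{Var}f_\Omega}$~\cite{agudelo15}.

\subsection{Number of required data}
Let $\Pi_0$ project onto the $d=M^n$ Fock states with fewer than $M$ photons in each mode.
Using the nonclassical distance~\cite{hillery87}, we define $\mathcal N(M,\eps)$ as the set of states $\rho$ with
\begin{equation}\label{Eq:Class}
\inf_{\sigma\ {\rm classical}}\tfrac12\|\rho-\sigma\|_1\ge\eps,\qquad \tr\rho(1-\Pi_0)\le\frac{\eps^2}{100}.
\end{equation}
Here $\rho$ is the detected state, including losses.
Since losses preserve classicality, a certificate for $\rho$ also holds for the source.

A test on $N$ independent copies is called \textit{valid} if it reports nonclassicality with probability at least $2/3$ for every $\rho\in\mathcal N(M,\eps)$, and at most $1/3$ for every classical state, of whatever energy.
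A majority vote over $O(\ln(1/p))$ repetitions reduces both errors to $p$.

Let $N_{\rm CPM}$ be the least $N$ of a valid test based on CPM, with arbitrary data processing.
Define $N_{\rm BHD}$ likewise for BHD with any random phase sequence drawn before the experiment.
Define $N_{\rm G}$ for arbitrary Gaussian measurements on single copies, each of which may depend on all earlier outcomes.

\medskip\noindent\textbf{Theorem.}
\textit{There is a constant $C_0$, depending only on $n$, such that for $0<\eps\le1/30$ and $M\ge C_0\ln^2(1/\eps)$,}
\begin{gather}
c\,\frac{d^{9/4}}{\eps^2}\le N_{\rm CPM}\le C\,\frac{d^{9/4}}{\eps^2},\label{Eq:MainCPM}\\
c\,\frac{d^{7/4}}{\eps^2}\le N_{\rm G}\le N_{\rm BHD}\le CL^{3n}\,\frac{d^{7/4}}{\eps^2},\label{Eq:MainBHD}
\end{gather}
\textit{where $L=\ln(d/\eps)$.}
\medskip

The proof occupies Secs.~\ref{Sec:Sampling}--\ref{Sec:Lower}.
The condition on $M$ gives $L\le C\sqrt M$.
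For large $C_0$ it also makes terms of the form $Cd^{C}e^{-cM}$ smaller than any prescribed power of $\eps/d$, which we use without further comment.

\subsection{Cost of a fixed filter shape}
\label{Sec:Fixed}
The best filter in Ref.~\cite{agudelo15}, denoted there by $q=\infty$, is the normalized autocorrelation of a disk of radius $w$.
It convolves $P$ with
\begin{equation}
\tilde\Omega_w(\alpha)=\frac{J_1(2w|\alpha|)^2}{\pi|\alpha|^2},
\end{equation}
where $J_1$ is the Bessel function.
We show that optimizing only its width and the point $\alpha$ can be very costly.

For small $\delta>0$, let $\psi_\pm$ be the projector onto the weakly squeezed vector $|0\rangle\pm\delta|2\rangle$, and consider
\begin{equation}
\rho_\delta=\int_{-1}^1\frac{dt}{4}\left[\hat D(t)\psi_+\hat D^\dagger(t)+\hat D(it)\psi_-\hat D^\dagger(it)\right].
\end{equation}
With $\alpha=u+iv$, the $P$~function of $\psi_\pm$ is obtained from the delta distribution by applying
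\begin{equation}\label{Eq:Diff}
1+\frac{1}{1+\delta^2}\left[\pm\delta\frac{\partial_u^2-\partial_v^2}{\sqrt8}+\delta^2\frac{\nabla^2}{2}+\delta^2\frac{\nabla^4}{32}\right].
\end{equation}
Let $W$ be the finite-rank operator with $\langle\alpha|W|\alpha\rangle=u^2v^2e^{-|\alpha|^2}$.
Its mean is nonnegative for classical states, whereas
\begin{equation}
\tr\rho_\delta W=-\frac{\delta}{\sqrt8}\int_{-1}^1dt\,t^2e^{-t^2}+O(\delta^2).
\end{equation}
The photon statistics of $\rho_\delta$ decays faster than exponentially, uniformly in $\delta$.
Thus $\rho_\delta\in\mathcal N(M,\eps)$ with $\eps=c\delta$ and $M=\lceil C_0\ln^2(1/\eps)\rceil$.
By Eq.~\eqref{Eq:MainCPM}, $C\eps^{-2}\ln^{9/2}(1/\eps)$ CPM data verify it.

For the fixed filter, write $P_\Omega=P_0+P_1$, where $P_0$ stems from the unit term in Eq.~\eqref{Eq:Diff}.
With $E(\alpha)=[1+w(1+|\alpha|)]^{-3}$ we claim
\begin{equation}\label{Eq:P0P1}
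P_0\ge cw^2\min(1,w^2)E,\quad |P_1|\le C\delta w^4(1+w)^5E .
\end{equation}
For the first bound we may assume $u\ge|v|$ by symmetry.
As $t$ runs through $[-1,-1/2]$, the distance $|\alpha-t|\le1+|\alpha|$ changes with a slope of modulus between $1/\sqrt2$ and $1$.
The function $j(y)=(1+y)^{3/2}J_1(y)/y$ has a bounded second derivative and obeys $j^2+j'^2\ge c$, by the asymptotics of $J_1$ and the simplicity of its zeros.
The mean of $j^2$ over any interval of length $\ell$ is therefore at least $c\min(1,\ell^2)$, which gives the first bound.
The second follows because derivatives of $\tilde\Omega_w(\alpha)$ of order $k\le4$ are bounded by $Cw^{2+k}(1+w|\alpha|)^{-3}$, and $1+w(1+|\alpha|)\le(1+2w)(1+w|\alpha-\gamma|)$ for $|\gamma|\le1$.

By Eq.~\eqref{Eq:P0P1}, a negativity requires $w\ge c\delta^{-1/7}$, and its depth is at most $Cw^9(1+|\alpha|)^{-3}$.
The pattern function is
\begin{equation}
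f_\Omega=\frac2\pi\int_0^{2w}db\,b\,e^{b^2/2}\Omega_w(b)\cos b\xi,
\end{equation}
with $\xi=x-2{\rm Re}(\alpha e^{i\varphi})$.
It exceeds $ce^{w^2/2}$ for $|\xi|\le1/(2w)$.
A fraction of at least $c/(1+|\alpha|)$ of the phases has $|\xi-x|\le1$, and the quadrature density of $\rho_\delta$ exceeds $c$ on $[-2,2]$.
Hence $\E f_\Omega^2\ge ce^{w^2}/[w(1+|\alpha|)]$, and any negativity has $S^2\le CNw^{19}e^{-w^2}$.
For all $w$ and $\alpha$, reaching $S\ge5$ thus requires
\begin{equation}\label{Eq:Exp}
N\ge\exp(c\,\eps^{-2/7}).
\end{equation}

\section{Direct sampling with adapted filters}
\label{Sec:Sampling}
We first show that nonclassicality must be visible in one of two frequency bands.
Then we give a sampling formula for each band.

\subsection{Separation of frequency bands}
Let $\Pi$ be defined like $\Pi_0$, but with the cutoff $2M$, and set
\begin{equation}
\tau=\frac{\eps}{10\sqrt d},\qquad b_1=7\sqrt M,\qquad\mu=\frac{c_1\eps^2}{d^{3/2}}.
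\end{equation}
The small constant $c_1$ is chosen such that $\mu\le\tau^2/(4b_1^n)$ and such that Eq.~\eqref{Eq:hmean} below holds.
Define $b_0$ by $n\pi^{n/2}e^{-b_0^2}=\mu/16$, so that $1\le b_0\le C\sqrt L$ and $b_0<b_1$.

The low, middle, and high bands are the sets on which $\max_k|\beta_k|$ lies in $[0,b_0]$, $(b_0,b_1]$, and $(b_1,\infty)$.
Restricting $\chi_A$ to them gives $A=A_\lo+A_\md+A_\hi$.
We also define
\begin{equation}
h_\rho(\varphi)=\int_\md d^nb\,|\chi_\rho(b,\varphi)|^2 .
\end{equation}
For classical $\sigma$, Eqs.~\eqref{Eq:Planch} and~\eqref{Eq:Vogel} imply
\begin{equation}\label{Eq:ClassSmall}
\|\sigma-\sigma_\lo\|_2^2\le ne^{-b_0^2}\le\frac{\tau^2}4,\qquad h_\sigma(\varphi)\le\frac{\mu}{16}.
\end{equation}

\medskip\noindent\textbf{Lemma 1.}
\textit{Every $\rho\in\mathcal N(M,\eps)$ has at least one of the following properties:}
\begin{align*}
{\rm(I)}\quad&\|\Pi(\rho_\lo-\sigma_\lo)\Pi\|_2\ge2\tau\ \text{ for all classical }\sigma,\\
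{\rm(II)}\quad&\|\Pi\rho_\md\Pi\|_2\ge\tau.
\end{align*}

\noindent\textit{Proof.}
Let $\Delta=\rho-\sigma$ and $Q=1-\Pi_0$.
Since $\tr Q\sigma=\tr Q\rho+\tr\Pi_0\Delta$,
\begin{align}
2\eps\le\|\Delta\|_1&\le2\|\Pi_0\Delta\|_1+\tr Q\rho+\tr Q\sigma\nonumber\\
&\le3\|\Pi_0\Delta\|_1+\eps^2/50 .\label{Eq:Split}
\end{align}
As $\Pi_0$ has rank $d$,
\begin{equation*}
\|\Pi_0\Delta\|_1\le\sqrt d\,\|\Pi\Delta\Pi\|_2+\|\rho(1-\Pi)\|_1+\|\Pi_0\sigma(1-\Pi)\|_1 .
\end{equation*}
The second term is at most $(\tr Q\rho)^{1/2}\le\eps/10$.
The third is at most $\sup_\alpha\|\Pi_0|\alpha\rangle\|\,\|(1-\Pi)|\alpha\rangle\|$.
A Poisson variable of mean $\lambda$ is below $M$ with probability at most $2^Me^{-\lambda/2}$, and it reaches $2M$ with probability at most $(2/3)^{2M}e^{\lambda/2}$.
So the third term is at most $\sqrt n(8/9)^{M/2}\le\eps/10$.
Equation~\eqref{Eq:Split} now gives $\|\Pi\Delta\Pi\|_2\ge4\tau$.

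Next, let $A=\Pi A\Pi$ with $\|A\|_2=1$.
We have $\beta_k\chi_A=\chi_{[A,\hat a_k]}$.
On operators with photon numbers below $m$, this commutator increases the norm by a factor of at most $2\sqrt m$ and the cutoff by one.
Applying it $M$ times yields
\begin{equation}
\|A_\hi\|_2^2\le n\big(2\sqrt{3M}/b_1\big)^{2M}\le n4^{-M}.
\end{equation}
By duality and $\|\rho\|_2\le1$, we get $\|\Pi\rho_\hi\Pi\|_2\le\tau/2$.
Together with Eq.~\eqref{Eq:ClassSmall}, the triangle inequality gives $3\tau\le\|\Pi\Delta_\lo\Pi\|_2+\|\Pi\rho_\md\Pi\|_2$ for every classical $\sigma$. \hfill$\square$
\medskip

We also need a bound on the kernel of $\Pi$ in any quadrature basis.
A normalized single-mode wave function $f$ with fewer than $2M$ photons obeys $|f(x)|^2\le\|f\|\|f'\|\le\sqrt{2M}$.
Therefore
\begin{equation}\label{Eq:Kernel}
\Pi(x,x)\le(2M)^{n/2}.
\end{equation}

\subsection{Sampling of the adapted quasiprobability}
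\label{Sec:Low}
Filters correspond to witness operators~\cite{kiesel12}, and we use this to let the data choose the filter.
For Hermitian $A=\Pi A\Pi$ with $\|A\|_2=1$, put $c_A=\sup_\gamma\langle\gamma|A_\lo|\gamma\rangle$ and
\begin{equation}
P_A(\alpha)=c_A-\tr[\rho\,\hat D(\alpha)A_\lo\hat D^\dagger(\alpha)] .
\end{equation}
This is the $P$~function smoothed with the nonnegative, band-limited kernel $c_A-\langle\gamma|A_\lo|\gamma\rangle$.
Unlike the usual kernels, this one need not be integrable.
Nevertheless, $P_A$ is bounded and smooth, and it is nonnegative for all classical states.

Define $r(\xi)=\int_{-b_0}^{b_0}db\,|b|e^{ib\xi}$ and
\begin{equation}
F(x,\varphi)=\Pi\prod_{k=1}^nr\big(x_k-\hat x_k(\varphi_k)\big)\,\Pi .
\end{equation}
By Fourier inversion, its CPM average is $\Pi\rho_\lo\Pi$.
Hence $c_A-\tr AF$ is a pattern function for $P_A(0)$.
With the empirical mean $\bar F$ of $N_1$ data, the sampled value is $\bar P_A=c_A-\tr A\bar F$.
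The \textit{filter test} reports nonclassicality if
\begin{equation}\label{Eq:FilterTest}
\min_A\bar P_A<-\tau .
\end{equation}

The constant $c_A$ is the support function of the convex set $\{\Pi\sigma_\lo\Pi:\sigma\text{ classical}\}$.
By the separation theorem, Eq.~\eqref{Eq:FilterTest} holds exactly when the Hilbert-Schmidt distance of $\bar F$ from this set exceeds $\tau$.
From $\int r^2=4\pi b_0^3/3$ and Eq.~\eqref{Eq:Kernel}, we find for all $x$ and $\varphi$
\begin{equation}
\|F\|_2^2\le v_0\equiv\big(4\pi b_0^3\sqrt{2M}/3\big)^n .
\end{equation}
We take
\begin{equation}\label{Eq:N1}
N_1=\lceil12v_0/\tau^2\rceil\le CL^{3n/2}d^{3/2}/\eps^2 .
\end{equation}
Chebyshev's inequality then gives $\|\bar F-\Pi\rho_\lo\Pi\|_2<\tau$ with probability at least $11/12$, for every state.
In this event classical states are not reported, and states with property (I) are.
The error bar holds for all $A$ at once, so that the same data may be used to choose and to evaluate the filter.

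\subsection{Pair sampling of the characteristic function}
In the middle band classical states contribute almost nothing.
It suffices to detect that some weight is present, without locating it.
For this we use a second-order U-statistic, a standard tool which was applied to BHD in Ref.~\cite{meziani08}.

Let $y_1,\dots,y_m$ be independent data with the characteristic function $\psi(\xi)=\E e^{i\xi\cdot y}$.
Let $\Xi=-\Xi$ be a set of frequencies of finite measure, where integrals over discrete frequencies mean sums.
Define
\begin{gather}
U=\frac1{m(m-1)}\sum_{j\ne j'}\kappa(y_j-y_{j'}),\quad\kappa(y)=\int_\Xi d\xi\,e^{i\xi\cdot y},\nonumber\\
H=\int_\Xi|\psi|^2,\qquad V^2=\iint_{\Xi^2}d\xi\,d\xi'\,|\psi(\xi-\xi')|^2 .
\end{gather}

\noindent\textbf{Lemma 2.}
\textit{Let $\theta>0$, $m\ge2$, and $m\ge300V/\max(H,\theta)$.
The event $U>\theta/2$ has probability at most $1/4$ if $H\le\theta/4$, and at least $3/4$ if $H\ge\theta$.}
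\medskip

\noindent\textit{Proof.}
We have $\E U=H$ and $\E\kappa(y_1-y_2)^2=V^2$.
The conditional mean of $\kappa(y_1-y_2)$ given $y_1$ has the second moment
\begin{equation}
\iint_{\Xi^2}d\xi\,d\xi'\,\psi(\xi-\xi')\psi(\xi)^*\psi(\xi')\le VH,
\end{equation}
by the Cauchy-Schwarz inequality.
The variance formula for U-statistics~\cite{hoeffding48} thus gives $\operatorname{Var}U\le4VH/m+4V^2/m^2$.
With $G=\max(H,\theta)$ this is below $G^2/64$.
Hence $|U-H|<G/4$ with probability at least $3/4$, which implies both claims. \hfill$\square$

\section{Continuous versus randomly locked phases}
\label{Sec:Phases}
It remains to detect property (II) with both error probabilities at most $1/4$.
Combined with the filter test, this yields a valid test, because $1/4+1/12=1/3$.
If (II) holds, let $A$ be the operator $\Pi\rho_\md\Pi$, normalized to $\|A\|_2=1$.
Then Eq.~\eqref{Eq:Planch} gives
\begin{equation}\label{Eq:Overlap}
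\tau\le\E_\varphi\!\int_\md\! d^nb\,J\chi_A^*\chi_\rho,\quad
\E_\varphi\!\int_\md\! d^nb\,J^2|\chi_A|^2\le b_1^n .
\end{equation}

\subsection{Continuous phases}
We apply Lemma~2 to the CPM data $y=(x,\varphi)$.
The frequencies are $\xi=(b,l)$, with $b$ in the middle band and $l\in\mathbb Z^n$, $|l_k|<2M$.
The numbers $\psi(b,l)$ are the Fourier coefficients of $\chi_\rho(b,\varphi)$ with respect to $\varphi$.
For classical states, Bessel's inequality and Eq.~\eqref{Eq:ClassSmall} give $H\le\mu/16$.
Under (II), $\chi_A$ contains only harmonics with $|l_k|<2M$, so that Eq.~\eqref{Eq:Overlap} implies $H\ge\tau^2/b_1^n\ge\mu$.

To bound $V$, we note that every state obeys
\begin{equation}\label{Eq:Mass}
\sum_{l\in\mathbb Z^n}\int d^nb\,|\psi|^2=\E_\varphi\int d^nb\,|\chi_\rho|^2\le3^n .
\end{equation}
Indeed, split the integral according to the set $T$ of modes with $|b_k|>1$, and insert the factor $\prod_{k\in T}|b_k|\ge1$.
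Equation~\eqref{Eq:Planch} for these modes bounds their integral by $\|\tr_{T^c}[\rho\hat D(\beta_{T^c})]\|_2^2\le1$.
The other modes contribute $2^{n-|T|}$, and the sum over $T$ is $3^n$.

Consequently $V^2\le3^n|\Xi|\le(24b_1M)^n=Cd^{3/2}$.
Lemma~2 with $\theta=\mu$ needs $Cd^{3/4}/\mu=Cd^{9/4}/\eps^2$ data.
Since $L\le C\sqrt M$, the number $N_1$ in Eq.~\eqref{Eq:N1} obeys the same bound.
This proves the upper bound in Eq.~\eqref{Eq:MainCPM}.

\subsection{Randomly locked phases}
At a locked phase we take $y=x$ and let $\Xi$ be the middle band, so that $H=h\equiv h_\rho(\varphi)$.
The angular harmonics no longer add noise.
No interpolation is needed either, because the classical bound~\eqref{Eq:ClassSmall} holds at each phase separately.

We first show that the signal cannot be confined to too few phases.
From $A=A\Pi$ and Eq.~\eqref{Eq:Kernel} we get $|A(x,x)|^2\le(2M)^{n/2}\int d^nx'|A(x,x')|^2$.
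Thus, for every $\varphi$,
\begin{equation}
\int d^nb\,|\chi_A|^2=(2\pi)^n\int d^nx\,|A(x,x)|^2\le C\sqrt d .
\end{equation}
As $|\chi_\rho|\le1$, the first integral in Eq.~\eqref{Eq:Overlap} is at most $b_1^n(2b_1)^{n/2}Cd^{1/4}\le Cd$ at every phase.
We use this bound where $h>1$, and the Cauchy-Schwarz inequality where $h\le1$.
With $\bar h=\E_\varphi\min(h,1)$ this gives $\tau\le(b_1^n\bar h)^{1/2}+Cd\,\bar h$.
Hence, for small enough $c_1$, property (II) implies
\begin{equation}\label{Eq:hmean}
\bar h\ge\min\left(\frac{\tau^2}{4b_1^n},\frac{\tau}{2Cd}\right)\ge\mu .
\end{equation}

The noise is controlled by Wiener's argument for positive-definite functions~\cite{shapiro75}.
Both $|\chi_\rho(b,\varphi)|^2$ and the tent function $\Lambda(b)=\prod_k\max(0,1-|b_k|/b_1)$ have nonnegative Fourier transforms in $b$.
For any shift $b'$, therefore,
\begin{equation*}
\int d^nb\,|\chi_\rho|^2\Lambda(b-b')\le\int d^nb\,|\chi_\rho|^2\Lambda(b)\le(2b_0)^n+h .
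\end{equation*}
The indicator of any cube of side $2b_1$ is dominated by a sum of $3^n$ shifted tents.
It follows that
\begin{equation*}
V^2\le\nu^2(1+h),\qquad\nu=(12b_0b_1)^{n/2}\le CL^{n/4}d^{1/4}.
\end{equation*}
For $\theta\le1$ we obtain $V/\max(h,\theta)\le\sqrt2\,\nu/\theta$.
Thus Lemma~2 applies to every state and phase with $m=\lceil425\nu/\theta\rceil$.

We do not know whether the signal is weak at many phases or strong at a few.
Following Levin's work investment strategy~\cite{goldreich17}, we cover all scales $\theta_j=2^{-j}$, $j=0,\dots,j_*$, where $\mu/4<\theta_{j_*}\le\mu/2$:
\begin{enumerate}
\item For each $j$, draw $u_j=\lceil5\theta_j/\mu\rceil$ independent uniform phase vectors. Let $u_{\rm tot}=\sum_ju_j$.
\item Lock the local oscillators at each of them and record $r_*=\lceil8\ln(8u_{\rm tot})\rceil$ blocks of $m_j=\lceil425\nu/\theta_j\rceil$ data.
\item Report nonclassicality if, at some phase vector, more than half of the blocks give $U>\theta_j/2$.
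\end{enumerate}

By Lemma~2 and Hoeffding's inequality, the majority at a phase with $h\le\theta_j/4$ or $h\ge\theta_j$ is wrong with probability at most $e^{-r_*/8}\le1/(8u_{\rm tot})$.
Classical states have $h\le\mu/16<\theta_j/4$ everywhere, so they are reported with probability at most $1/8$.

Now assume (II), and let $p_j$ be the fraction of phases with $h\ge\theta_j$.
The inequality $\min(h,1)\le\theta_{j_*}+\sum_j\theta_j\mathbf 1[h\ge\theta_j]$ and Eq.~\eqref{Eq:hmean} give $\sum_j\theta_jp_j\ge\mu/2$.
The probability that no drawn phase reaches its threshold is at most $\exp(-\sum_ju_jp_j)\le e^{-5/2}<1/8$.
The state is thus missed with probability at most $1/4$.

The number of locked data is
\begin{equation}
r_*\sum_ju_jm_j\le CL^2\frac\nu\mu\le CL^{2+n/4}\frac{d^{7/4}}{\eps^2}.
\end{equation}
Adding the $N_1$ continuous-phase data of the filter test proves the upper bound in Eq.~\eqref{Eq:MainBHD}.

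\section{Optimality of the sampling}
\label{Sec:Lower}
We construct a classical state $\rho_0$ and random states $\rho_Z\in\mathcal N(M,\eps)$.
Let $\mathbb P_0$ be the law of all data for $\rho_0$, and $\bar{\mathbb P}$ the law for $\rho_Z$, averaged over $Z$.
A valid test requires a total variation distance of at least $1/3$ between them.
The idea is to use interference fringes which appear only near $x=0$, where a vacuum component masks them.

\subsection{Fringes masked by the vacuum}
Fix $s\ge1$, depending only on $n$, such that each point $\alpha$ of any set in $\mathbb C^n$ with mutual distances at least $s$ obeys
\begin{equation}\label{Eq:Pack}
\sum_{\gamma\ne\alpha}e^{-|\alpha-\gamma|^2/2}\le\frac12 .
\end{equation}
Such an $s$ exists by a packing argument.
Put $R=\lfloor\sqrt M/(4s)\rfloor$.
Let $\mathcal A$ consist of the $K=R^{2n}$ vectors whose components have the form $s(R+j)e^{i\pi j'/R}$, with $j,j'\in\{0,\dots,R-1\}$.
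Then $cd\le K\le d$, and the $2K$ points of $\pm\mathcal A$ have mutual distances at least $s$.

We group $\mathcal A$ into blocks of $\sqrt K$ vectors which share all their angles.
For a real $K\times K$ matrix $Z$ that is block diagonal in this sense, with $\|Z\|\le1$, define
\begin{align}
\rho_0&=\frac12|0\rangle\langle0|+\frac1{4K}\sum_{\alpha\in\pm\mathcal A}|\alpha\rangle\langle\alpha|,\qquad\rho_Z=\rho_0+\frac{Y}{4K},\nonumber\\
Y&=\sum_{\alpha,\alpha'\in\mathcal A}Z_{\alpha\alpha'}\big(i|\alpha\rangle\langle-\alpha'|+{\rm H.c.}\big).
\end{align}
Within a block $\langle-\alpha'|\alpha\rangle$ is real, so $\tr Y=0$.
The coefficient matrix of $Y$ has norm $\|Z\|\le1$.
Hence $\rho_Z$ is a state, and
\begin{equation}\label{Eq:Floor}
\tfrac12|0\rangle\langle0|\le\rho_Z\le2\rho_0 .
\end{equation}
All amplitudes obey $|\alpha_k|^2\le M/4$.
Thus $\tr\rho_Z(1-\Pi_0)\le2n\,2^{-M}e^{M/4}\le\eps^2/100$.

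Let $Z=aO$, with $O$ orthogonal and $a=30\eps$.
By Eq.~\eqref{Eq:Pack}, the Gram matrix of the $2K$ coherent states has its spectrum in $[1/2,3/2]$.
Therefore $\|Y\|\le3a/2$ and $\tr Y^2\ge Ka^2/2$.
For any coherent state, $|\langle\gamma|\alpha\rangle\langle-\alpha'|\gamma\rangle|\le e^{-|\alpha+\alpha'|^2/4}\le e^{-s^2R^2}$ within a block.
So every classical $\sigma$, including $\rho_0$, has $|\tr\sigma Y|\le2aK^2e^{-s^2R^2}$, and
\begin{equation*}
\|\rho_Z-\sigma\|_1\ge\frac{\tr(\rho_Z-\sigma)Y}{\|Y\|}\ge\frac a{12}-\frac83K^2e^{-s^2R^2}\ge2\eps .
\end{equation*}
This shows $\rho_Z\in\mathcal N(M,\eps)$.

Below, $p_Z$ and $g$ denote the outcome densities for $\rho_Z$ and for the vacuum.
Equation~\eqref{Eq:Floor} gives $p_Z\ge g/2$ for all admissible $Z$ and all measurements.

\subsection{Bound for continuous phases}
We use Ingster's second-moment method~\cite{ingster03}.
For one mode, let $\alpha=re^{i\vartheta}$ and $\alpha'=r'e^{i\vartheta}$.
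The operator $|\alpha\rangle\langle-\alpha'|$ contributes the quadrature density
\begin{equation}
q_{\alpha\alpha'}=g(x)\,e^{-(r+r')^2/2}\,e^{\zeta x-\zeta^2/2},
\end{equation}
where $\zeta=re^{i(\vartheta+\varphi)}-r'e^{-i(\vartheta+\varphi)}$.
Let a second pair $\gamma,\gamma'$ have the parameters $t,t',\tilde\vartheta,\tilde\zeta$.
We need the matrix $\Gamma=\E_\varphi\int dx\,q_{\alpha\alpha'}q_{\gamma\gamma'}^*/g$.
Apart from the constant prefactors, the $x$ integral is $e^{\zeta\tilde\zeta^*}$, and
\begin{equation}
\E_\varphi e^{\zeta\tilde\zeta^*}=\exp\big[rte^{i(\vartheta-\tilde\vartheta)}+r't'e^{-i(\vartheta-\tilde\vartheta)}\big]I_0(\omega).
\end{equation}
Here $I_0$ is the modified Bessel function, and $\omega=2\sqrt{rr'tt'}\le rr'+tt'$.
Using $e^{-\omega}I_0(\omega)\le\omega^{-1/2}\le1/R$, we find
\begin{align}
|\Gamma|&=e^{-|\alpha-\gamma|^2/2-|\alpha'-\gamma'|^2/2}\,e^{-rr'-tt'}I_0(\omega)\nonumber\\
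&\le e^{-|\alpha-\gamma|^2/2-|\alpha'-\gamma'|^2/2}/R .
\end{align}
For $n$ modes the entries factorize.
The row sums and Eq.~\eqref{Eq:Pack} then give $\|\Gamma\|\le9/(4\sqrt K)$.

Consider the positive semidefinite bilinear form
\begin{equation}
\mathcal F(Z,Z')=\E_\varphi\int d^nx\,\frac{(p_Z-p_0)(p_{Z'}-p_0)}{p_0}.
\end{equation}
From $|p_Z-p_0|\le|\sum Z_{\alpha\alpha'}q_{\alpha\alpha'}|/(2K)$ and $p_0\ge g/2$ we obtain
\begin{equation}\label{Eq:Fisher}
\mathcal F(Z,Z)\le2K^{-5/2}\|Z\|_2^2 .
\end{equation}

Now draw the blocks of $O$ independently from the Haar measure.
A Haar orthogonal $k\times k$ matrix obeys, for real $X$,
\begin{equation}\label{Eq:Haar}
\E\,e^{\tr O^{\rm T}X}\le e^{3\|X\|_2^2/(2k)}.
\end{equation}
To see this, write a matrix of independent standard normal entries as $G=O|G|$.
The two factors are independent, and $\E[G|O]=\lambda O$ with $\lambda=\E\tr|G|/k$.
Since $\E\tr|G|^2=k^2$ and $\E\tr|G|^4\le3k^3$, H\"older's inequality gives $\lambda^2\ge k/3$.
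Jensen's inequality bounds the left side of Eq.~\eqref{Eq:Haar} by $\E e^{\tr G^{\rm T}X/\lambda}=e^{\|X\|_2^2/(2\lambda^2)}$, as claimed.

For independent $Z$ and $Z'$, the likelihood ratio has the second moment
\begin{equation*}
\E_{\mathbb P_0}\Big(\frac{d\bar{\mathbb P}}{d\mathbb P_0}\Big)^2=\E[1+\mathcal F(Z,Z')]^N\le\E\,e^{N\mathcal F(Z,Z')} .
\end{equation*}
For fixed $Z'$ the exponent is $\tr O^{\rm T}X$, where $\|X\|_2\le2Na^2K^{-2}$ by Eq.~\eqref{Eq:Fisher} and $\|Z'\|_2=a\sqrt K$.
Applying Eq.~\eqref{Eq:Haar} to each block, with $k=\sqrt K$, bounds the second moment by $\exp(6N^2a^4K^{-9/2})$.
A total variation distance of $1/3$ requires it to be at least $13/9$.
Hence $N\ge cK^{9/4}/a^2$, which is the lower bound in Eq.~\eqref{Eq:MainCPM}.

\subsection{Bound for adaptive Gaussian measurements}
Let $z\in\mathbb R^{2n}$ be the argument of the Wigner function, which is standard normal for the vacuum.
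Up to classical processing, a Gaussian measurement returns $z$ plus Gaussian noise whose covariance $\Sigma$ is that of a quantum state.
Limits of infinite squeezing, such as BHD behind any Gaussian network, are included.

For the vacuum, $z$ conditioned on the outcome is Gaussian with covariance $\Theta=\Sigma(1+\Sigma)^{-1}$.
Its conditional mean $\bar z$ is centered Gaussian with covariance $1-\Theta$.
At least $n$ eigenvalues of $\Theta$ are $1/2$ or larger.
Otherwise $\Sigma<1$ would hold on a subspace of dimension $n+1$.
Such a subspace contains a pair of conjugate unit quadratures, which contradicts the uncertainty relation.
These properties persist in the limiting cases.

We now take $Z=a\operatorname{diag}(\eta_\alpha)$ with independent uniform signs $\eta_\alpha$.
The Wigner function of $|\alpha\rangle\langle-\alpha|$ is that of the vacuum times $e^{ik_\alpha\cdot z}$, with $k_\alpha=2({\rm Im}\,\alpha,-{\rm Re}\,\alpha)$.
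Therefore $p_Z=p_0+\sum_\alpha\eta_\alpha e_\alpha$, where
\begin{equation*}
e_\alpha=\frac a{4K}(iq_\alpha+{\rm c.c.}),\qquad q_\alpha=g\,e^{ik_\alpha\cdot\bar z-k_\alpha^{\rm T}\Theta k_\alpha/2}.
\end{equation*}
With $k=k_\alpha-k_\gamma$, a Gaussian integration gives
\begin{equation*}
\int\frac{q_\alpha q_\gamma^*}g=e^{-[k_\alpha^{\rm T}\Theta k_\alpha+k_\gamma^{\rm T}\Theta k_\gamma+k^{\rm T}(1-\Theta)k]/2}\le e^{-|\alpha-\gamma|^2}.
\end{equation*}
For real $m_\alpha$, and uniformly in the measurement, this implies
\begin{align}
\int\frac{(\sum_\alpha m_\alpha e_\alpha)^2}g&\le\frac{a^2}{K^2}\sum_\alpha m_\alpha^2,\label{Eq:Op}\\
\sum_\alpha\int\frac{e_\alpha^2}g&\le\frac{a^2}{K^2}\sum_\alpha e^{-k_\alpha^{\rm T}\Theta k_\alpha}\le\frac{Ca^2}{K^{3/2}}.\label{Eq:Tr}
\end{align}
Equation~\eqref{Eq:Op} uses Eq.~\eqref{Eq:Pack}.
For the last step in Eq.~\eqref{Eq:Tr}, write $\Theta\ge\mathcal P/2$ with a projector $\mathcal P$ of rank $n$.
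The unit balls around the $k_\alpha$ are disjoint and lie in a ball of radius $C\sqrt M$.
The sum is thus at most $C\int d^{2n}k\,e^{-|\mathcal Pk|^2/4}$ over that ball, which is at most $CM^{n/2}\le C\sqrt K$.

Adaptivity is handled by the information argument of Acharya \textit{et al.}~\cite{acharya22}.
Let $\mathcal D_t$ contain the first $t$ outcomes and the random seed of the strategy, and put $m_{t,\alpha}=\E[\eta_\alpha|\mathcal D_t]$.
Pinsker's inequality and the independence of the signs give, in terms of the mutual information,
\begin{equation}
\E\,m_{t,\alpha}^2\le2I(\eta_\alpha;\mathcal D_t)\le2I\big(\eta_\alpha;\mathcal D_t\,|\,(\eta_\gamma)_{\gamma\ne\alpha}\big).
\end{equation}
We expand the right side by the chain rule.
Each measurement contributes to $I$ at most the mean relative entropy of $p_Z$ with respect to the density obtained by setting $\eta_\alpha=0$.
That density is at least $g/2$, so the contribution is at most $2\E\int e_\alpha^2/g$.
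Summing over $\alpha$ with Eq.~\eqref{Eq:Tr} yields
\begin{equation}
\sum_\alpha\E\,m_{t,\alpha}^2\le Cta^2K^{-3/2}.
\end{equation}

Under $\bar{\mathbb P}$, the next outcome has the conditional density $p_0+\sum_\alpha m_{t,\alpha}e_\alpha$.
The chain rule for the relative entropy, $p_0\ge g/2$, and Eq.~\eqref{Eq:Op} give
\begin{equation*}
D(\bar{\mathbb P}\|\mathbb P_0)\le\frac{2a^2}{K^2}\sum_{t<N}\sum_\alpha\E\,m_{t,\alpha}^2\le CN^2a^4K^{-7/2}.
\end{equation*}
A total variation distance of $1/3$ requires $D\ge2/9$.
Hence $N\ge cK^{7/4}/a^2$.
This is the lower bound in Eq.~\eqref{Eq:MainBHD}, and it completes the proof of the theorem.

\section{Summary and conclusions}
\label{Sec:Conclusion}
We turned the universal verification of nonclassicality by direct sampling into a test with a guaranteed and essentially minimal amount of data.
Low frequencies are covered by a regularized $P$~function whose filter is chosen from the data.
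Higher frequencies are covered by pair sampling.
The bound on false certificates holds for all classical states, without an assumption on their energy.

For continuous phases the cost is of order $d^{9/4}/\eps^2$, and no data processing lowers it.
On the states of Sec.~\ref{Sec:Fixed}, this replaces the cost~\eqref{Eq:Exp} of the established filter by a nearly quadratic one, with the same measurement.
Random phase locks save a further factor of $\sqrt d$, up to logarithms, and remain free of interpolation errors.
Heterodyning, squeezing, interferometers, and feedback between copies can gain at most logarithmic factors beyond this.

These are worst-case statements for independent copies and a fixed number of modes.
The constants have not been optimized, and the computing time of the filter optimization has not been analyzed.
Particular states, such as the squeezed vacuum of Ref.~\cite{agudelo15}, can be verified with far fewer data than the worst case requires.
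It remains open whether the logarithms in Eq.~\eqref{Eq:MainBHD} are necessary, and how much non-Gaussian or collective measurements can gain.

\end{document}
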